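\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{$D$ Mesons in Nuclear Matter: A Variational Bound\\ for the $DN$ Coupled-Channel Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy of a $D$ meson in cold symmetric nuclear matter is studied beyond the
ladder approximation. We take a Hamiltonian form of the $DN$ model of Mizutani and
Ramos, with its closed channels and an ideal Fermi sea. At every density, the exact
ground-state energy is proved to lie at or below the isospin zero pole of an
in-medium ladder amplitude. This amplitude contains Pauli blocking and one cycle of
$D$-meson dressing, with the self-energy multiplied by $(2+\sqrt3)/4=0.933$. The
proof uses a spin coupling for which the crossed diagram vanishes identically. The
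factor is optimal, and the fully self-consistent equations give no such bound. For a
pure $DN$ molecule with a sharp cut-off, dressing overcomes Pauli blocking at low
density for all masses and binding energies. With the poles and cut-off of the
Mizutani--Ramos model A, the exact ground state at normal density lies at least
59 MeV below the free $\Lambda_c(2595)$ if the resonances are pure molecules. It lies
at least 13 MeV below if their $DN$ probabilities exceed $2/3$ and $4/5$.
\end{abstract}

\section{Introduction}

This article concerns the lowest energy available to a $D$ meson in isospin symmetric
nuclear matter at zero temperature.

In coupled-channel models the meson binds a nucleon into the $\Lambda_c(2595)$, and
its lowest mode in matter is this resonance together with a nucleon hole. Mizutani and
Ramos \cite{MR} found that two medium effects compete in fixing its position. Pauli
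blocking pushes the resonance up, and the dressing of the intermediate $D$ meson pulls
it down. In their model A the dressing wins, by about 50 MeV at normal density
$\rho_0$ and by about 100 MeV at $2\rho_0$.

That result comes from a self-consistent sum of ladder diagrams, as do its later
refinements. The omitted diagrams are not suppressed by the density: some of them
shift the resonance already at first order in $\rho$. It has therefore been unclear
how much of the attraction belongs to the many-body problem and how much to the
approximation. We show that a definite fraction of the first cycle of dressing is
guaranteed, at any density and coupling strength, and we find the best such fraction.

Sect.~\ref{sec:retro} reviews earlier approaches. The Hamiltonian is introduced in
Sect.~\ref{sec:ham} and its free space amplitudes in Sect.~\ref{sec:free}. In
Sect.~\ref{sec:medium} we prove the bound and its optimality. Its consequences are
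worked out in Sect.~\ref{sec:results}, and Sect.~\ref{sec:concl} contains our
conclusions.

\section{A Retrospect of Earlier Approaches}
\label{sec:retro}

Two lines of work bear on the problem: the self-consistent coupled-channel method,
{\bf SCCM}, and the variational method for an impurity in a Fermi sea, {\bf VM}.

\subsection{SCCM}

The competition between blocking and dressing was first seen for the
$\Lambda(1405)$ \cite{Koch,Lutz,RO}. The method was carried over to charm in
Refs.~\cite{TSM,LK,MR}. Later work added temperature and baryon binding \cite{TRM},
heavy-quark spin symmetry and a cut-off independent medium correction \cite{TGN}, and
the full vector-meson exchange with $D_s$ dressing \cite{JT}. See Ref.~\cite{rev} for
a review, and Ref.~\cite{KRT} for a recent use of in-medium spectral functions of
this kind.

These studies improve the interaction and the medium, but they all keep the ladder
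form of the many-body equations. They give no control on its error, and the net shift
varies. In Refs.~\cite{TRM,TGN}, for example, the resonance ends up near its free
position. Three-body calculations give a further reason for caution. They find a
spin-zero $DNN$ state below the $\Lambda_c(2595)N$ threshold \cite{Bayar}, produced by
repeated $D$ exchange that the ladder does not sum.

\subsection{VM}

In the theory of Fermi polarons, the {\it undressed} ladder is known to be
variational \cite{Chevy,CRLC}. For a molecule this gives the Pauli-blocked pole,
which lies above the free one and says nothing about attraction. Mora and Chevy
\cite{MC} and Punk, Dumitrescu and Zwerger \cite{PDZ} added one particle-hole pair to
the molecule. Their equations contain a three-body exchange kernel, are solved
numerically, and reproduce the atom-dimer scattering length at low density. Griesemer
and Linden \cite{GL} put such bounds on a rigorous footing through a
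Birman--Schwinger principle. Variational states for an impurity in two Fermi seas
appear in Ref.~\cite{ALC}.

We borrow the trial space of Refs.~\cite{MC,PDZ}, extended to spin and isospin, and
the Birman--Schwinger viewpoint of Ref.~\cite{GL}. The new step is to use the nucleon
spin to remove the three-body kernel altogether. To our knowledge, neither this
cancellation nor the resulting bound in terms of a {\it dressed} ladder has been given
before.

\section{Which Hamiltonian do we use, and why?}
\label{sec:ham}

A variational statement needs a Hamiltonian whose ground state is the object of
interest. In Ref.~\cite{MR} the resonances are formed mainly by the $DN$ channel and
by the closed $D_s\Lambda$ and $D_s\Sigma$ channels. The open channels $\pi\Lambda_c$
and $\pi\Sigma_c$ couple through charm exchange, are suppressed by
$\kappa_c\simeq1/4$, and chiefly supply widths. We omit the charm-exchange couplings
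and keep the others. As in Ref.~\cite{MR}, the nucleons form an ideal Fermi sea, the
closed channels are not dressed, and there is one form factor in the $DN$ channel.

Let $i=(\vec k,t)$ denote the momentum and isospin of a nucleon and $\sigma$ its
spin. Let $d=(\vec p,t')$ label the meson and $\alpha=(I,I_3,\vec P)$ a pair. In a
periodic box of volume $\Omega$ a pair is annihilated by
\begin{equation}
A_{\alpha\sigma}=\sum_{d,i}C^\alpha_{di}\,D_dN_{i\sigma},\qquad
C^\alpha_{di}=\Omega^{-1/2}\,v(\vec k,\vec p)\,\delta_{\vec k+\vec p,\vec P}\,
\langle\tfrac12t\,\tfrac12t'|II_3\rangle .
\end{equation}
The Hamiltonian is
\begin{equation}
H=H_0+\sum_{\alpha\sigma}\Big[-\lambda_I A^\dagger_{\alpha\sigma}A_{\alpha\sigma}
+\sum_n w_{nI}\big(Y^\dagger_{n\alpha\sigma}A_{\alpha\sigma}+{\rm h.c.}\big)\Big],
\qquad\lambda_I\ge0 .
\label{H}
\end{equation}
The $Y_n$ are the eigenstates of the closed channels, and the sum over $n$ may be an
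integral. The free part $H_0$ contains the energies $\epsilon_N(k)$, $\epsilon_D(p)$
and $E_{nI}(P)$. They are measured from the $DN$ threshold and are non-negative, with
$\epsilon_N$ non-decreasing. Otherwise they are arbitrary, and may be relativistic.
The real form factor $v$ is bounded and vanishes at large $k$ for bounded $P$. All
functions are regular enough for momentum sums to converge to integrals; sharp
cut-offs are allowed. The growth of the Tomozawa--Weinberg strength with energy can be
represented, in value and slope, by a distant state $Y_n$.

Let $|F\rangle$ be the filled sea, of density $\rho=2k_F^3/3\pi^2$, and measure $H$
from its energy. We consider one charmed particle and one baryon more than in
$|F\rangle$, and define
\begin{equation}
E_0=\limsup_{\Omega\to\infty}\ \inf{\rm spec}\,H .
\end{equation}
This is to be compared with the free $\Lambda_c(2595)$ level $-B_0$. The separation
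energy of the $D$ meson from nuclear matter is $\epsilon_N(k_F)-E_0$.

\section{Free space amplitudes}
\label{sec:free}

Eliminating the closed channels gives the $DN$ potential $-v\,g_I\,v$, with
\begin{equation}
g_I(z,P)=\lambda_I+\sum_n\frac{w_{nI}^2}{E_{nI}(P)-z}>0\qquad(z<0).
\label{g}
\end{equation}
An isospin channel without interaction is simply omitted below. The function $1/g_I$
is concave in $z$. Indeed, its second derivative is $(2g'^2-gg'')/g^3$, and
$2g'^2\le gg''$ by the Schwarz inequality.

For explicit results we shall use the {\it cut-off model}:
\begin{equation}
\epsilon_N=\frac{k^2}{2m},\quad\epsilon_D=\frac{p^2}{2m_D},\quad
E_{nI}=\Delta_{nI}+\frac{P^2}{2M},\quad
v=\theta\big(\Lambda-|(1-u)\vec k-u\vec p\,|\big).
\end{equation}
Here $M=m+m_D$, $u=m/M$, and $\mu=mm_D/M$ is the reduced mass. We measure momenta in
units of $\Lambda$ and energies in units of $E_\Lambda=\Lambda^2/2\mu$. The loop
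integrals are then
\begin{align}
J(b;x_F)&=\int_{x_F}^1\frac{x^2dx}{x^2+b}=1-x_F-\sqrt b\,\vartheta,
\qquad\vartheta=\arctan\frac{\sqrt b\,(1-x_F)}{b+x_F},\\
K(b;x_F)&=\int_{x_F}^1\frac{x^2dx}{(x^2+b)^2}
=\frac{\vartheta}{2\sqrt b}-\frac12\Big[\frac1{1+b}-\frac{x_F}{x_F^2+b}\Big],
\end{align}
with $x_F=k_F/\Lambda<1$, and $x_F=0$ in free space.

Write $1/g_I(-bE_\Lambda,0)=\Lambda^3\gamma_I(b)/(2\pi^2E_\Lambda)$. A bound state at
$B_I=b_IE_\Lambda$ satisfies $\gamma_I(b_I)=J(b_I;0)$. Its $DN$ probability, or
compositeness, is $X_I=K(b_I;0)/[K(b_I;0)+\gamma_I'(b_I)]$. Concavity gives
\begin{equation}
\gamma_I(b)\le\bar\gamma_I(b)\equiv J(b_I;0)+\frac{1-X_I}{X_I}\,K(b_I;0)\,(b-b_I).
\label{tangent}
\end{equation}
For $b\ge b_I$ this remains true if $X_I$ is only a lower limit on the compositeness.
No other information on the closed channels will be needed.

\section{The $DN$ coupled-channel problem in nuclear matter}
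\label{sec:medium}

\subsection{The bound}

We return to the general Hamiltonian (\ref{H}) and write
$\int_k=\int d^3k/(2\pi)^3$. With Pauli blocking alone, the in-medium amplitude is
$-v\,\tau_I\,v$, where
\begin{equation}
\tau_I^{-1}(z,\vec P)=\frac1{g_I(z,P)}-L(z,\vec P),\qquad
L(z,\vec P)=\int_{k>k_F}\frac{v(\vec k,\vec P-\vec k)^2}
{\epsilon_N(k)+\epsilon_D(|\vec P-\vec k|)-z}.
\end{equation}
It gives a meson of momentum $-\vec k$ and energy $E-\epsilon_N(k)$ the self-energy
\begin{equation}
\Pi(\vec k;E)=-\sum_{I=0,1}(2I+1)\int_{q<k_F}v(\vec q,-\vec k)^2\,
\tau_I\big(E-\epsilon_N(k)+\epsilon_N(q),\,\vec q-\vec k\big).
\label{Pi}
\end{equation}
Inserting $c\Pi$ in the loop of a pair at rest, we obtain the inverse $I=0$ amplitude
\begin{equation}
\mathcal D_c(E)=\frac1{g_0(E,0)}-\int_{k>k_F}
\frac{v(\vec k,-\vec k)^2}{\epsilon_N(k)+\epsilon_D(k)-E+c\,\Pi(\vec k;E)} .
\label{Dc}
\end{equation}
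For $c=0$ this describes Pauli blocking alone. For $c=1$ it is the first dressing
cycle of the SCCM, without antiparticle terms.

We call $E<0$ {\it admissible} if the $\tau_I$ in Eq.~(\ref{Pi}) are positive and
bounded for $k>k_F$ in the support of $v(\vec k,-\vec k)$. Every $E$ below the
two-body spectrum is admissible, since blocking only decreases $L$.

\begin{theorem}\label{thm}
Let $c_*=(2+\sqrt3)/4$ and let $E$ be admissible. Suppose that a real, bounded,
piecewise continuous function $\varphi(\vec k)$, supported where $k>k_F$ and
$v(\vec k,-\vec k)\ne0$, satisfies
\begin{equation}
\int_k\varphi^2\,\big[\epsilon_N+\epsilon_D-E+c_*\Pi\big]
<g_0(E,0)\Big(\int_k v\,\varphi\Big)^2 .
\label{crit}
\end{equation}
Then $E_0\le E$. In particular, $E_0\le E$ if the denominator in Eq.~(\ref{Dc}) is
bounded below by a positive constant and $\mathcal D_{c_*}(E)<0$.
\end{theorem}

Since $\mathcal D_{c_*}$ decreases with $E$, the exact energy lies at or below the
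pole of the dressed amplitude. No assumption is made on the density, or on the
existence of $DNN$ or larger clusters.

\begin{proof}
{\it Step 1: eliminating the interaction.} Let $H_N\ge0$ be the free energy of the
nucleons, measured from $|F\rangle$, and put $\hat g_\alpha=g_I(E-H_N,P)$. Given a
state $\Psi$ containing the $D$ meson, define
\[
\Psi'=\Psi-\sum_{n\alpha\sigma}Y^\dagger_{n\alpha\sigma}\,
\frac{w_{nI}}{E_{nI}(P)+H_N-E}\,A_{\alpha\sigma}\Psi .
\]
Then
\[
\langle\Psi'|H-E|\Psi'\rangle=\langle\Psi|H_0-E|\Psi\rangle
-\sum_{\alpha\sigma}\langle A_{\alpha\sigma}\Psi|\hat g_\alpha|A_{\alpha\sigma}\Psi\rangle .
\]
For any nucleon states $\Phi_{\alpha\sigma}$, the inequality
$\|\hat g^{1/2}A\Psi-\hat g^{-1/2}\Phi\|^2\ge0$ bounds this from above by
\begin{equation}
Q=\langle\Psi|H_0-E|\Psi\rangle+\sum_{\alpha\sigma}
\Big[\langle\Phi_{\alpha\sigma}|\hat g_\alpha^{-1}|\Phi_{\alpha\sigma}\rangle
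-2\,{\rm Re}\,\langle\Phi_{\alpha\sigma}|A_{\alpha\sigma}\Psi\rangle\Big].
\end{equation}
It is therefore enough to make $Q$ negative.

{\it Step 2: the trial state.} Below, $i,i'$ lie outside the sea and $j$ inside. We
use spin tensors $S_{\sigma\sigma'\sigma''}$, whose indices refer to a spectator
nucleon, the nucleon in the pair, and a hole. The ladder produces the unit tensor
$S^L_{\sigma\sigma'\sigma''}=\delta_{\sigma\uparrow}\delta_{\sigma'\sigma''}/\sqrt2$.
Its overlap with its own image under $\sigma\leftrightarrow\sigma'$ is $1/2$. Hence
\begin{equation}
S^L=\sqrt{p_+}\,S^++\sqrt{p_-}\,S^-,\qquad p_+=\tfrac34,\quad p_-=\tfrac14,
\end{equation}
where $S^+$ and $S^-$ are orthonormal, and respectively symmetric and antisymmetric in
$\sigma,\sigma'$.

Put $|i\sigma,j\sigma''\rangle=N_{j\sigma''}N^\dagger_{i\sigma}|F\rangle$, and let
$\alpha_0$ be the label with $I=0$, $\vec P=0$. With real amplitudes and all indices
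summed, take $\Psi=\Psi_1+\Psi_2$ and
\begin{align}
\Psi_1&=\sum\varphi_{di}\,D^\dagger_dN^\dagger_{i\uparrow}|F\rangle,\qquad
\varphi_{di}=\Omega^{-1/2}\varphi(\vec k)\,\delta_{\vec p,-\vec k}\,
\langle\tfrac12t\,\tfrac12t'|00\rangle,\\
\Psi_2&=\sum_\pm\sum h^\pm_{di'ij}\,S^\pm_{\sigma\sigma'\sigma''}\,
D^\dagger_dN^\dagger_{i'\sigma'}|i\sigma,j\sigma''\rangle,\\
\Phi_{\alpha\sigma'}&=a\,\delta_{\alpha\alpha_0}\delta_{\sigma'\uparrow}|F\rangle
+\sum_\pm\sum f^\pm_{\alpha ij}\,S^\pm_{\sigma\sigma'\sigma''}\,|i\sigma,j\sigma''\rangle .
\end{align}

{\it Step 3: matrix elements.} The terms without a hole contribute
\begin{equation}
Q_1=\frac{a^2}{g_0(E,0)}-2a\int_kv\varphi+\int_k\varphi^2(\epsilon_N+\epsilon_D-E).
\label{Q1}
\end{equation}
The one-hole parts of $A\Psi$ are
\begin{align}
A_{\alpha\sigma'}\Psi_1&\to\sum s_{\alpha ij}\,S^L_{\sigma\sigma'\sigma''}
|i\sigma,j\sigma''\rangle,\qquad
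s_{\alpha ij}=\sqrt2\sum_dC^\alpha_{dj}\varphi_{di},\\
A_{\alpha\sigma'}\Psi_2&\to\sum_\pm\sum C^\alpha_{di'}
\big(h^\pm_{di'ij}\mp h^\pm_{dii'j}\big)S^\pm_{\sigma\sigma'\sigma''}
|i\sigma,j\sigma''\rangle .
\end{align}
The second term in the last line comes from annihilating the spectator. The two-hole
part of $A\Psi_2$ is orthogonal to $\Phi$.

Let $e=\epsilon_d+\epsilon_i+\epsilon_{i'}-\epsilon_j-E>0$, which is symmetric in
$i,i'$. Then
\begin{equation}
\langle\Psi_2|H_0-E|\Psi_2\rangle=\sum_\pm\sum e\,h^\pm_{di'ij}
\big(h^\pm_{di'ij}\mp h^\pm_{dii'j}\big).
\end{equation}
Choose $h^\pm=\eta^\pm/e$, where
$\eta^\pm_{di'ij}=\sum_\alpha C^\alpha_{di'}f^\pm_{\alpha ij}$. The terms of $Q$ that
contain $\Psi_2$ then add up to
\[
-\sum_\pm\sum\eta^\pm_{di'ij}\big(\eta^\pm_{di'ij}\mp\eta^\pm_{dii'j}\big)/e .
\]
In the direct term, momentum conservation and the orthogonality of the
Clebsch--Gordan coefficients give
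\[
\sum_{d,i'}C^\alpha_{di'}C^{\alpha'}_{di'}/e
=\delta_{\alpha\alpha'}\,L(E-\epsilon_i+\epsilon_j,\vec P).
\]
This combines with $\hat g^{-1}$ to form $\tau^{-1}$. The exchange term defines a
symmetric kernel $Z$ through
$\langle f,Zf\rangle=\sum\eta_{di'ij}\,\eta_{dii'j}/e$. It describes the $D$ meson
passing from one nucleon to the other, and it is {\it the same kernel in both spin
channels}. Thus
\begin{equation}
Q=Q_1+\sum_\pm\Big[\langle f^\pm,(\tau^{-1}\pm Z)f^\pm\rangle
-2\sqrt{p_\pm}\,\langle f^\pm,s\rangle\Big].
\label{Q}
\end{equation}
Finally, $\sum_{I_3,t}\langle\frac12t\,\frac12t'|II_3\rangle^2=(2I+1)/2$ for each
$t'$, so that
\begin{equation}
\langle s,\tau s\rangle=-\int_k\varphi^2\,\Pi(\vec k;E).
\end{equation}

{\it Step 4: cancelling the exchange.} Give the two spin channels the same amplitude,
\begin{equation}
f^+=f^-=\tfrac12\big(\sqrt{p_+}+\sqrt{p_-}\big)\,\tau s .
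\end{equation}
The two terms with $Z$ cancel exactly, in every volume. What remains is
\begin{equation}
Q=Q_1-\tfrac12\big(\sqrt{p_+}+\sqrt{p_-}\big)^2\langle s,\tau s\rangle
=Q_1+c_*\int_k\varphi^2\,\Pi .
\label{Qfinal}
\end{equation}
In $f^\pm$ we use the infinite-volume $\tau$. All sums are then Riemann sums of fixed
bounded functions with compact support, and they converge to the integrals written
above.

For $a=g_0\int_kv\varphi$, condition (\ref{crit}) says that the limit of $Q$ is
negative. Hence $\inf{\rm spec}\,H<E$ for all large $\Omega$. The last assertion of
the theorem follows by taking $\varphi=v/(\epsilon_N+\epsilon_D-E+c_*\Pi)$.
\end{proof}

The cancellation works because the $s$-wave interaction of a spinless meson does not
act on the nucleon spin. The ladder weights the triplet and singlet as $3:1$, while we
weight them equally. The two spin states differ by an angle of $15^\circ$, and the
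price is their squared overlap, $\cos^215^\circ=c_*$.

If the single number
$\xi=\langle\tau s,Z\tau s\rangle/\langle s,\tau s\rangle$ is known and $|\xi|<1$, one
may instead take $f^\pm=\sqrt{p_\pm}\,\tau s/(1\pm\xi)$. This replaces $c_*$ by
\begin{equation}
c(\xi)=\frac{3/4}{1+\xi}+\frac{1/4}{1-\xi}\ \ge\ c(2-\sqrt3)=c_* .
\label{cxi}
\end{equation}

\subsection{Can the bound be improved?}

It is natural to ask whether $c_*$ can be raised to one, or whether the dressing can
be iterated to self-consistency. Neither is possible in general.

\begin{proposition}
(a) Theorem~\ref{thm} is false with any constant larger than $c_*$.
(b) If $c\Pi$ is inserted self-consistently, with any $c>1/2$, the resulting threshold
can lie below the exact $E_0$.
\end{proposition}

\begin{proof}
Take a static charmed particle, an interaction in $I=0$ only, and
$v=\theta(\Lambda-k)$. Put $\nu=(k_F/\Lambda)^3$. The position of the charmed particle
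is conserved, and it couples to a single nucleon orbital. This orbital has weight
$\nu$ inside the sea and $1-\nu$ outside. We express the couplings in terms of the
normalized orbital.

If an orbital holds $r$ nucleons of total isospin $\vec T$, the number of $I=0$ pairs
is $\sum_\sigma A^\dagger_\sigma A_\sigma=r/4-\vec t_D\cdot\vec T$. Its largest
eigenvalues for $r=1,2,3,4$ are
\begin{equation}
1,\quad\tfrac32,\quad\tfrac32,\quad1 .
\label{pairs}
\end{equation}

(a) Let $\epsilon_N=0$ inside the sea and $\epsilon_N=1$ outside. Take $\lambda_0=0$
and one state $Y$, with coupling $W^2=3(\sqrt3-1)$ and energy $\Delta=W^2/2-1>0$.

At $\nu=0$ the number of holes is conserved. Without holes the lowest level is $-1$,
and the other levels are positive. With at least one hole, Eq.~(\ref{pairs}) shows
that the energy is at least
\[
1+\tfrac12\Big[1+\Delta-\sqrt{(1-\Delta)^2+6W^2}\,\Big]>-0.33 .
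\]
The ground doublet is therefore isolated.

The coupling to the sea is bounded, has size $\sqrt\nu$, and changes the number of
holes by one. By regular perturbation theory, $E_0$ is determined up to $O(\nu^2)$ by
the one-hole states. Those coupled to the ground state are the states of Step 2 with
constant amplitudes, so $E_0$ follows by minimizing Eq.~(\ref{Q}).

At $E=-1$ and $\nu\to0$ we have $e=3$ and
$\tau^{-1}=(\Delta+2)/W^2-1/3=1/6+1/W^2$. The exchange of two $I=0$ pairs has isospin
factor $1/2$, so $Z=1/6$ on these amplitudes. Hence $s$ is an eigenvector of $Z\tau$
with eigenvalue
\[
\xi=(1+6/W^2)^{-1}=2-\sqrt3 .
\]
By Eq.~(\ref{cxi}), $E_0$ equals the zero of $\mathcal D_{c_*}$ up to $O(\nu^2)$. For
$c>c_*$ the zero of $\mathcal D_c$ is lower by a non-vanishing multiple of $\nu$, and
so lies below $E_0$ for small $\nu$.

(b) Let $\epsilon_N=0$ everywhere, with no $Y$ states and a contact strength $G$. By
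Eq.~(\ref{pairs}), $E_0\ge-3G/2$. The self-consistent equation is
\[
\tau^{-1}=\frac1G-\frac{1-\nu}{-E-c\nu\tau} .
\]
With $y=-E-c\nu\tau-(1-\nu)G$ it becomes
\[
-E=y+(1-\nu+c\nu)\,G+c\nu(1-\nu)\,G^2/y .
\]
The solution that tends to $G$ as $E\to-\infty$ has a branch point at
$E=-G(\sqrt{1-\nu}+\sqrt{c\nu})^2$, where its imaginary part begins. For
$\nu=c/(1+c)$ this is $-(1+c)G$, which is below $-3G/2$ when $c>1/2$.
\end{proof}

For $c=1$, the SCCM in example (b) thus has spectral strength down to $-2G$, although
the Hamiltonian has no state below $-3G/2$.

\section{Results and Discussion}
\label{sec:results}

From here on we use the cut-off model, with the $I=0$ level $-B_0$ as the lowest
two-body state.

\subsection{Dressing overcomes Pauli blocking at low density}

Let $\varphi_0(k)=\mathcal N\theta(\Lambda-k)/(k^2/2\mu+B_0)$ be the $DN$ wave
function of that level, so that $\int_k\varphi_0^2=X_0$. Let $\tau^0_I$ be the free
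amplitude as a function of the internal energy of the pair. To first order in $\rho$,
blocking and dressing shift the ladder pole by
\begin{equation}
\delta_P=\frac\rho4\,B_0\,\varphi_0(0)^2,\qquad
\delta_D=-\frac\rho4\int_k\varphi_0^2\;
\big(\tau^0_0+3\tau^0_1\big)\Big|_{-B_0-(1-u^2)k^2/2\mu}.
\end{equation}

\begin{corollary}
If $\delta_P+c_*\delta_D<0$, then $E_0\le-B_0+\delta_P+c_*\delta_D+o(\rho)$. For
$X_0=1$ this condition holds for all $u$, $B_0$ and $\Lambda$, and
\begin{equation}
E_0+B_0\le-\big[c_*R(u)-1\big]\,\delta_P+o(\rho),\qquad
R(u)=\frac1{1-u^2}\Big[\frac12+\frac{\sqrt{1-u^2}}\pi+\frac{\arcsin u}{\pi u}\Big],
\end{equation}
where $c_*R(u)-1>0.06$.
\end{corollary}

\begin{proof}
Take $E=-B_0-\zeta\rho$ with $\zeta>0$, which is admissible. In Eq.~(\ref{Qfinal}) put
$a=\mathcal N$ and $\varphi=\varphi_0\,\theta(k-k_F)$. The pole condition and the
normalization of the bound state give $Q_1=\delta_P+\zeta\rho+o(\rho)$.

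For each $k\ne0$, the positive quantity $-\Pi/\rho$ tends to
$(\tau^0_0+3\tau^0_1)/4$. By Fatou's lemma,
$Q\le\delta_P+c_*\delta_D+\zeta\rho+o(\rho)$. This is negative at small density
whenever $\zeta\rho<-(\delta_P+c_*\delta_D)$, which proves the first statement.

For $X_0=1$ the strength $g_0$ is constant. Drop the attractive $I=1$ term, put
$\omega=k^2/2\mu B_0$, and let $\langle\ \rangle$ denote the average with weight
$\varphi_0^2$. Writing $1/\tau^0_0$ as a difference of two loop integrals gives
\begin{equation}
-\frac{\delta_D}{\delta_P}\ge\Bigg\langle\bigg\langle
\frac{(1-u^2)\,\omega\,(1+\omega')}{1+\omega'+(1-u^2)\,\omega}
\bigg\rangle_{\omega'}^{-1}\Bigg\rangle_{\omega}.
\end{equation}
The inner fraction increases with both $\omega$ and $\omega'$. A finite cut-off only
removes the upper tail of the weight, so the right-hand side is smallest for
$\Lambda\to\infty$. There it equals
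\[
\frac{2}{\pi(1-u^2)}\int_0^\infty\frac{1+\sqrt{1+(1-u^2)x^2}}{(1+x^2)^2}\,dx
=\frac{1}{1-u^2}\Big[\frac12+\frac2\pi\int_0^1\!\sqrt{1-u^2s^2}\,ds\Big]=R(u).
\]
Since $\sqrt{1-u^2s^2}\ge1-u^2$, we have $R(u)\ge R(0)=1/2+2/\pi$, and
$c_*R(0)=1.0605$.
\end{proof}

For the $DN$ masses, $c_*R-1=0.18$. The value of the constant matters here: one below
$1/R(0)=0.880$ would not fix the sign for all masses.

\subsection{Normal and twice normal density}

At finite density the theorem reduces to two elementary inequalities.

\begin{corollary}\label{cor2}
Suppose both isospin channels have a bound state. Abbreviate $J(\cdot)=J(\cdot\,;x_F)$
and $K(\cdot)=K(\cdot\,;x_F)$. For $b>b_0$ and $\beta>0$ define
\begin{align}
\bar b&=b+(1-u^2)\Big[\frac{J(\beta)}{K(\beta)}-\beta\Big]-\frac35(1-u)^2x_F^2,\\
\Sigma(b')&=\frac{x_F^3}3\sum_{I=0,1}\frac{2I+1}{\bar\gamma_I(b')-J(b')} .
\end{align}
If $J(\beta)\ge\bar\gamma_0(b)$ and $c_*\Sigma(\bar b)>b-\beta$, then
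$E_0\le-bE_\Lambda$.
\end{corollary}

\begin{proof}
Put $E=-bE_\Lambda$ and $\varphi=1/(x^2+\beta)$ on $x_F<x<1$. In Eq.~(\ref{Pi}) the
form factor equals one. For a hole of momentum $\Lambda\vec x_q$, the internal energy
of the pair is $-b'E_\Lambda$, with
\[
b'=b+(1-u)(x^2-x_q^2)+u(1-u)(\vec x-\vec x_q)^2\ge b .
\]
The blocked part of the loop is the integral of a radially decreasing function over a
displaced Fermi sphere. It is largest when the sphere is centered. Together with
Eq.~(\ref{tangent}), this gives $-\Pi/E_\Lambda\ge\langle\Sigma(b')\rangle_q$, where
the average runs over the sea.

Each $\bar\gamma_I-J$ is positive and concave for $b'\ge b$, so $\Sigma$ is convex
there. With weight $\varphi^2$ the mean of $x^2$ is $J(\beta)/K(\beta)-\beta$, and the
mean of $x_q^2$ is $3x_F^2/5$. The mean of $b'$ is therefore $\bar b$.

By Jensen's inequality, the left side of Eq.~(\ref{crit}) in these units is at most
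\[
J(\beta)+K(\beta)\big[b-\beta-c_*\Sigma(\bar b)\big]<J(\beta).
\]
The right side is at least $J(\beta)^2/\bar\gamma_0(b)\ge J(\beta)$.
\end{proof}

We take $m=939$ MeV and $m_D=1869$ MeV, with $k_F=270$ MeV at $\rho_0$ and 340 MeV at
$2\rho_0$. The cut-offs and pole positions are those of Ref.~\cite{MR}, with
$B_0=217$ MeV in both of its models. The remaining inputs and the coefficients of
Eq.~(\ref{tangent}) are:
\begin{center}
\begin{tabular}{c|ccccccc}
 & $\Lambda$ (MeV)& $B_1$ (MeV)& $E_\Lambda$ (MeV)& $J(b_0;0)$ & $K(b_0;0)$ & $J(b_1;0)$ & $K(b_1;0)$\\
\hline
A & 727 & 40 & 422.82 & 0.32003 & 0.3320 & 0.6086 & 1.612\\
B & 787 & 15 & 495.50 & 0.34737 & 0.3974 & 0.7567 & 3.534
\end{tabular}
\end{center}

Table~\ref{tab} lists values of $\beta$ and $b$ that satisfy Corollary~\ref{cor2}.
Each entry is a direct evaluation of the formulas above. We consider pure molecules,
and also the lower limits $X_0=2/3$, $X_1=4/5$. With $X_0=2/3$, Pauli blocking alone
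raises the pole of model B by 23 MeV. This is close to the shift quoted in
Ref.~\cite{TGN} for the full model of Ref.~\cite{MR}, about twice 12 MeV.

\begin{table}[ht]
\centering
\caption{Bounds on the exact energy. The last two columns are in MeV. ``Pauli'' is the
approximate shift of the pole for $c=0$ and $\gamma_0=\bar\gamma_0$.}
\label{tab}
\small
\begin{tabular}{ccc|cccccc|cc}
 & $\rho/\rho_0$ & $X_0,X_1$ & $\beta$ & $b$ & $J(\beta)$ & $\bar\gamma_0(b)$ & $\bar b$
 & $c_*\Sigma(\bar b)$ & Pauli & $E_0+B_0$\\
\hline
A&1&$1,\,1$&0.420&0.655&0.3205&0.3200&1.065&0.238&$+39$&$\le-59$\\
A&1&$\frac23,\,\frac45$&0.400&0.545&0.3276&0.3253&0.952&0.149&$+26$&$\le-13$\\
A&2&$1,\,1$&0.330&0.750&0.3220&0.3200&1.174&0.423&$+75$&$\le-100$\\
A&2&$\frac23,\,\frac45$&0.305&0.570&0.3315&0.3295&0.991&0.270&$+50$&$\le-24$\\
B&1&$1,\,1$&0.365&0.525&0.3483&0.3474&0.921&0.163&$+35$&$\le-43$\\
B&1&$\frac23,\,\frac45$&0.360&0.450&0.3504&0.3498&0.845&0.092&$+23$&$\le-5$
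\end{tabular}
\end{table}

In every case the undressed bound is repulsive and the new one is attractive. As in
Ref.~\cite{MR}, the attraction is weaker for model B and grows with density. The
kinematics and the form of the cut-off differ from those of Ref.~\cite{MR}, so the
comparison of magnitudes is only indicative. Within the cut-off model, however, each
bound holds for {\it every} set of closed channels with the stated poles and at least
the stated compositeness.

\subsection{What the ladder omits at first order in the density}

Equation~(\ref{Q}) also shows where the SCCM departs from the exact problem. This
subsection uses the low-density theorem \cite{DHL}: the shift of an impurity at rest
is, to first order, $\rho$ times its averaged forward amplitude on a nucleon at
threshold, provided that amplitude is finite. For a molecule in a one-component sea
this was derived in Refs.~\cite{MC,PDZ}. None of the bounds above depends on it.

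As $\rho\to0$ the hole is at rest, and $Z$ becomes the $DNN$ exchange kernel at total
isospin $1/2$:
\begin{equation}
Z_{II'}(\vec k,\vec k')=\frac{U_{II'}\,v(\vec k,\vec p)\,v(\vec k',\vec p)}
{B_0+\epsilon_N(k)+\epsilon_N(k')+\epsilon_D(p)},\qquad
U=\frac12\begin{pmatrix}1&\sqrt3\\ \sqrt3&-1\end{pmatrix},
\end{equation}
with $\vec p=-\vec k-\vec k'$. The source $s$ becomes proportional to
$Z_{I0}(\vec k,0)$. The stationary value of Eq.~(\ref{Q}) then gives the shift
\begin{equation}
\delta=\rho\,\big(\tfrac34\mathcal T_++\tfrac14\mathcal T_-\big),\qquad
\mathcal T_\pm=\mathcal N^2\big[\pm Z-Z(\tau^{-1}\pm Z)^{-1}Z\big]_{00}(0,0).
\end{equation}
The $\mathcal T_\pm$ solve the Faddeev equations for $\Lambda_c(2595)N$ scattering at
threshold, with spin one and zero.

The first Born term gives $\delta_P$, and the second gives $\delta_D$. Further cycles
of dressing contribute only beyond first order in $\rho$. The SCCM therefore keeps two
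terms of a Born series whose remaining terms are of the same order in the density. If
there is no $DNN$ bound state, both $\tau^{-1}\pm Z$ are non-negative, and Step 4
gives $\delta\le\delta_P+c_*\delta_D$. The $\Lambda_c(2595)$ mode itself then obeys
our bound.

If $DNN$ is bound, as found in Ref.~\cite{Bayar}, the ground state belongs to a lower
branch that the ladder lacks. Theorem~\ref{thm} still holds, but it no longer locates
the $\Lambda_c(2595)$ peak, which may even move up. A static meson with an isospin
independent zero-range force shows this explicitly. The nucleons then move in a fixed
potential of scattering length $1/\kappa$, with $\kappa=\sqrt{2mB_0}$. The state with
one bound nucleon is shifted by $+2\pi\rho/m\kappa$. The ladder gives
$[1-4R(0)]\delta_P=-(1+8/\pi)\pi\rho/m\kappa$, which has the opposite sign.

\section{Conclusion}
\label{sec:concl}

We have turned the attraction found by Mizutani and Ramos into an inequality for the
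exact many-body problem. Equal amplitudes in the two $DNN$ spin channels cancel the
exchange diagram. The once-dressed ladder, with its self-energy multiplied by
$(2+\sqrt3)/4$, then bounds the ground-state energy from above at all densities. The
constant cannot be increased, and the statement does not extend to the fully
self-consistent equations.

In the cut-off model the bound shows that dressing overcomes Pauli blocking for every
pure molecule at low density. With the poles and cut-offs of Ref.~\cite{MR}, it
guarantees a lowering of between 5 and 59 MeV at normal density, depending on the
model and the compositeness. The theorem applies equally to other spinless isospin
doublets, such as $\bar K$ and $\bar B$, with a Hamiltonian of the form (\ref{H}).

The bound is one-sided and concerns the lowest energy. It does not determine widths or
the position of the $D$ quasi-particle peak. Open channels and nucleon-nucleon
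correlations are not included. The cancellation also does not cover a blocked and
dressed $D^*N$ channel \cite{TGN}, where the interaction acts on the nucleon spin.
Whether a comparable bound exists in that case remains open.

\end{document}
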